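\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=magenta,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\Ms}{\mathsf M_{\mathsf S}}
\newcommand{\Cs}{\mathsf C_{\mathsf S,w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\raggedbottom
\title[Weighted Solyanik estimates and the rising sun lemma]{Weighted Solyanik estimates for the strong maximal function via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cs(\alpha)$ be the sharp Tauberian constant of the strong maximal operator on $\R^n$ with respect to a weight $w$. Hagelstein and Parissis proved that $\Cs(\alpha)-1\lesssim_n(1-\alpha)^{1/(cn[w]_{A_\infty^*})}$ as $\alpha\to1^-$ for every strong Muckenhoupt weight, and that an estimate of this form in turn controls $[w]_{A_\infty^*}$. We give a short proof of both statements which needs only the rising sun lemma and basic measure theory. In particular, no reverse H\"older inequality is quoted or proved. The argument yields the exponent $1/(n[w]_{A_\infty^*})$, and it bounds $[w]_{A_\infty^*}$ in terms of any single value of $\Cs$.
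\end{abstract}
\maketitle

\section{Introduction}\label{s.intro}
This note concerns the level sets, at heights close to $1$, of the \emph{strong maximal operator}
\[
\Ms f(x)\coloneqq\sup_{R\ni x}\frac1{|R|}\int_R|f|,\qquad x\in\R^n,
\]
acting on indicator functions. Here $R$ ranges over the bounded open rectangles with sides parallel to the axes. Given a weight $w$, the size of these level sets is measured by the \emph{weighted sharp Tauberian constant}
\[
\Cs(\alpha)\coloneqq\sup_{0<w(E)<\infty}\frac{w(\{\Ms\ind_E>\alpha\})}{w(E)},\qquad 0<\alpha<1.
\]
For $w\equiv1$, Solyanik \cite{Sol} proved that $\Cs(\alpha)-1\lesssim_n(1-\alpha)^{1/n}$ as $\alpha\to1^-$, and bounds of this kind now carry his name; see also \cite{HP1}. Weighted versions were obtained by Hagelstein and Parissis for cubes \cite{HP2} and for rectangles \cite{HP3}, and by Hagelstein, Parissis and Saari for the one-sided maximal operator \cite{HPS}. Our purpose is to give a simpler proof of the main theorem of \cite{HP3}.

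\subsection*{Solyanik estimates for strong Muckenhoupt weights}
The theorem is phrased in terms of the $A_\infty$ constant of Fujii \cite{Fu} and Wilson \cite{W}, computed along lines parallel to the axes. We write $\M$ for the non-centered Hardy--Littlewood maximal operator on $\R$.

\begin{definition}\label{d.ainfty}
An a.e.\ positive weight $v$ on $\R$ is in $A_\infty$ if
\[
[v]_{A_\infty}\coloneqq\sup_I\frac1{v(I)}\int_I\M(v\ind_I)<\infty,
\]
where $I$ ranges over bounded intervals. For a weight $w$ on $\R^n$, $1\le j\le n$ and $y\in\R^{n-1}$, let $w_{j,y}$ be the function of $x_j$ obtained by freezing the other coordinates at $y$. An a.e.\ positive weight $w$ is in $A_\infty^*$ if
\[
[w]_{A_\infty^*}\coloneqq\max_{1\le j\le n}\ \esssup_{y\in\R^{n-1}}\,[w_{j,y}]_{A_\infty}<\infty.
\]
\end{definition}

This is the constant used in \cite{HP3}, and $A_\infty^*$ is the usual class of strong Muckenhoupt weights; see \cite[\S\S1--2]{HP3}.

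\begin{theorem}[Hagelstein and Parissis, \cite{HP3}]\label{t.HP}
There is a numerical constant $c>0$ such that every $w\in A_\infty^*$ satisfies
\[
\Cs(\alpha)-1\lesssim_n(1-\alpha)^{1/(cn[w]_{A_\infty^*})}\quad\text{for}\quad 1-e^{-cn[w]_{A_\infty^*}}<\alpha<1.
\]
Conversely, let $w$ be a weight, $B,\beta>1$ and $\gamma>0$, and suppose that $\Cs(\alpha)-1\le B(1-\alpha)^{1/\beta}$ for $1-e^{-\gamma}<\alpha<1$. Then $w\in A_\infty^*$ and
\[
[w]_{A_\infty^*}\lesssim\beta\big(1+\max(\gamma/\beta,\ln B)\big).
\]
\end{theorem}

We obtain this theorem from two explicit inequalities.

\begin{theorem}\label{t.main}
Let $w$ be a weight on $\R^n$ and let $0<\alpha<1$.
\begin{itemize}
\item[(i)] If $w\in A_\infty^*$ and $\eps\coloneqq e\,(1-\alpha)^{1/(n[w]_{A_\infty^*})}<1$, then
\[
\Cs(\alpha)\le\Big(\frac{1+\eps}{1-\eps}\Big)^n.
\]
\item[(ii)] If $\Cs(\alpha)<\infty$, then $w\in A_\infty^*$ and
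\[
[w]_{A_\infty^*}\le1+2\,\Cs(\alpha)\ln\frac3{1-\alpha}.
\]
\end{itemize}
\end{theorem}

Part (i) removes the constant $c$ from the exponent. Part (ii) quantifies the fact, due to Hagelstein, Luque and Parissis \cite{HLP}, that a Tauberian condition at one level forces $w\in A_\infty^*$. Together they also show that $\Cs(\alpha)\to1$ as $\alpha\to1^-$ exactly when $w\in A_\infty^*$.

\subsection*{Comparison with earlier proofs}
In each of \cite{HP2,HP3,HPS}, both directions pass through reverse H\"older inequalities. The direct estimate of \cite{HP3} starts from the sharp reverse H\"older inequality of Hyt\"onen, P\'erez and Rela \cite{HPR}, which supplies the dependence on the weight. A covering lemma then gives a bound for the functions $\ind_E+\gamma\ind_{E^{\mathsf c}}$ on the line, and an induction extends it to compositions of directional maximal operators. The converse derives a reverse H\"older inequality, applies the $L^r$ bound for $\M$, and optimizes in $r$.

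We work with Definition~\ref{d.ainfty} directly. On the line, let $I$ be a component of a level set of the forward maximal function of $\ind_E$. We enlarge $I\setminus E$ continuously by means of the \emph{backward} maximal operator. The enlargements stay inside $I$, and the Fujii--Wilson condition forces their weight to grow exponentially, so the weight of $I\setminus E$ must have been small. The passage to $\R^n$ is one pointwise inequality for complements, with no auxiliary parameter $\gamma$. The converse is one integration over level sets.

Several ingredients have precedents. The closest is \cite{HPS}, where the one-sided estimate is reduced to the same components $I$, which are then treated with a further decomposition and a reverse H\"older inequality; nested one-sided level sets also appear there. Our growth inequality \eqref{e.growth} is a continuous form of the standard argument by which the Fujii--Wilson condition turns sparse families into Carleson families for the weight; see for example \cite[Lemma~2.5]{Han}. The idea of expanding intervals at an exponential rate while accumulating a lower bound is borrowed from the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}. The resulting exponent on the line matches the sharp reverse H\"older range of Parissis and Rela \cite{PR}, who apply the rising sun lemma to the weight itself. Lemma~\ref{l.product} is a shorter form of the iteration in \cite{HP1,HP3}, and Lemma~\ref{l.converse} uses the classical comparison of level sets of Coifman and Fefferman \cite{CF}.

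\section*{Notation}
Weights are non-negative, locally integrable, and not a.e.\ zero, and $w(E)$ stands for $\int_Ew$. The relation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$; in $A\lesssim_nB$ the constant may depend on $n$. By the components of an open subset of $\R$ we mean its maximal open intervals.

\section{Preliminaries; the rising sun lemma and a bound for \texorpdfstring{$[w]_{A_\infty^*}$}{[w]}}\label{s.prelim}
The forward and backward maximal operators on $\R$ are
\[
\M^+f(x)\coloneqq\sup_{h>0}\frac1h\int_x^{x+h}|f|,\qquad
\M^-f(x)\coloneqq\sup_{h>0}\frac1h\int_{x-h}^x|f|,
\]
so that $\M f=\max(\M^+f,\M^-f)$. We recall the rising sun lemma of F.~Riesz \cite{R}, with its proof.

\begin{lemma}\label{l.sun}
Let $0\le f\in L^1(\R)$ and $\lambda>0$. The set $\{\M^+f>\lambda\}$ is open, and each of its components $(a,b)$ is bounded and satisfies
\[
\int_x^bf\ge\lambda(b-x)\quad\text{for }a\le x\le b,\quad\text{with equality at }x=a.
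\]
\end{lemma}

\begin{proof}
Put $g(x)\coloneqq\int_0^xf-\lambda x$ and $g^*(x)\coloneqq\max_{y\ge x}g(y)$. Both functions are continuous and tend to $\mp\infty$ as $x\to\pm\infty$. The set in question is $\{g^*>g\}$, and $g^*$ is locally constant on it. Hence each component $(a,b)$ is bounded, and $g(x)\le g^*(x)=g(a)=g(b)$ on $[a,b]$.
\end{proof}

By reflection, $f$ also has average exactly $\lambda$ on each component of $\{\M^-f>\lambda\}$. Summing over the components of both sets gives
\begin{equation}\label{e.weak}
\lambda|\{\M f>\lambda\}|\le2\int_\R f.
\end{equation}
This already suffices for the converse direction, which we treat first on the line.

\begin{lemma}\label{l.converse}
Let $v$ be an a.e.\ positive weight on $\R$ and $0<\alpha<1$. Suppose that $v(J)\le Cv(S)$ for all bounded intervals $J$ and all measurable $S\subseteq J$ with $|S|>\alpha|J|$. Then $[v]_{A_\infty}\le1+2C\ln q$, where $q\coloneqq3/(1-\alpha)$.
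\end{lemma}

\begin{proof}
Fix a bounded open interval $I$ and set $u\coloneqq\M(v\ind_I)$ and $\Omega_\lambda\coloneqq\{x\in I:u(x)>\lambda\}$. If $\lambda\ge v(I)/|I|$ and $J$ is a component of $\Omega_\lambda$, then
\begin{equation}\label{e.component}
\mu|J\cap\Omega_\mu|\le2v(J)\le2\lambda|J|\qquad\text{for all }\mu\ge\lambda.
\end{equation}
Indeed, each point of $J\cap\Omega_\mu$ lies in an open subinterval of $I$ on which $v$ has average greater than $\mu$. That subinterval is contained in $\Omega_\lambda$, hence in $J$, so the first inequality follows from \eqref{e.weak} for $v\ind_J$. The second holds because either $J=I$, or $J$ has an endpoint in $I$, at which $u\le\lambda$.

With $\mu=q\lambda$, \eqref{e.component} shows that $|J\setminus\Omega_{q\lambda}|>\alpha|J|$. With $\mu=\lambda$, it therefore gives $\lambda|J|\le2v(J)\le2Cv(J\setminus\Omega_{q\lambda})$. We sum over $J$ and integrate in $\lambda$, using $|\Omega_\lambda|\le|I|$ for $\lambda<v(I)/|I|$, to get
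\[
\begin{split}
\int_Iu=\int_0^\infty|\Omega_\lambda|\,d\lambda
&\le v(I)+2C\int_0^\infty v(\{x\in I:\lambda<u(x)\le q\lambda\})\,\frac{d\lambda}\lambda\\
&\le(1+2C\ln q)\,v(I).
\end{split}
\]
The last step is Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,(ii)]
Let $C\coloneqq\Cs(\alpha)$. For every rectangle $R$,
\begin{equation}\label{e.rect}
w(R)\le Cw(S)\qquad\text{whenever }S\subseteq R\text{ and }|S|>\alpha|R|,
\end{equation}
since $R\subseteq\{\Ms\ind_S>\alpha\}$. (If $w(S)=0$, first add to $S$ a set of arbitrarily small positive weight.) It follows that $w>0$ a.e. Otherwise \eqref{e.rect} would give $w(Q)=0$ for a small cube $Q$ about a density point of $\{w=0\}$, and then, successively, for all the concentric dilates $\rho^kQ$, where $1<\rho^n<1/\alpha$.

For $n=1$ we now apply Lemma~\ref{l.converse}. For $n\ge2$ it is enough, by symmetry, to consider the slices $w_{1,y}$. Let $J$ be a bounded interval and $S\subseteq J$ with $|S|>\alpha|J|$. Apply \eqref{e.rect} to $S\times Q\subseteq J\times Q$, divide by $|Q|$, and shrink the cube $Q\subset\R^{n-1}$ to its center $y$. By Lebesgue's differentiation theorem,
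\[
w_{1,y}(J)\le Cw_{1,y}(S)\qquad\text{for a.e.\ }y.
\]
Outside a single null set of $y$, the slice $w_{1,y}$ is an a.e.\ positive weight and this inequality holds for the countably many pairs in which $J$ has rational endpoints and $S$ is a finite union of intervals with rational endpoints. It then holds for all pairs, by approximating $J$ and $S$ in measure. Lemma~\ref{l.converse} completes the proof.
\end{proof}

\section{The one-dimensional estimate}\label{s.oned}
The next lemma is the main step, and it accounts for all the dependence on the weight in Theorem~\ref{t.main}\,(i).

\begin{lemma}\label{l.oned}
Let $v\in A_\infty$ with $[v]_{A_\infty}\le K$, and let $t>0$ be such that $\eps\coloneqq e\,t^{1/K}<1$. Then every bounded measurable set $E\subset\R$ satisfies
\[
v(\{\M\ind_E>1-t\})\le\frac{1+\eps}{1-\eps}\,v(E).
\]
\end{lemma}

\begin{proof}
Let $I=(a,b)$ be a component of $\{\M^+\ind_E>1-t\}$ and put $F\coloneqq I\setminus E$. It suffices to show that
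\begin{equation}\label{e.goal}
v(F)\le\eps\,v(I).
\end{equation}
Indeed, this says that $v(I\setminus E)\le\frac\eps{1-\eps}v(I\cap E)$, and summing over $I$ bounds $v(\{\M^+\ind_E>1-t\}\setminus E)$ by $\frac\eps{1-\eps}v(E)$. The same holds for $\M^-$ by reflection, and $1+\frac{2\eps}{1-\eps}=\frac{1+\eps}{1-\eps}$.

Let $T\coloneqq\ln(1/t)$, so that $T>K$, and consider the increasing family of open sets
\[
G_s\coloneqq\{\M^-\ind_F>e^{-s}\},\qquad0<s\le T.
\]
Each $G_s$ contains almost every point of $F$, by the density theorem, and each is contained in $I$. To see the latter, note that Lemma~\ref{l.sun} gives $|F|=t|I|$ and $|F\cap(x,b)|\le t(b-x)$ for all $x<b$. Thus $\M^-\ind_F\le t$ on $[b,\infty)$, while $\M^-\ind_F=0$ on $(-\infty,a]$. Summing over the components $J$ of $G_s$, define
\[
Y(s)\coloneqq\sum_J\int_J\M(v\ind_J),\qquad\text{so that}\quad v(G_s)\le Y(s)\le Kv(G_s).
\]

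Let $0<r<s\le T$ and let $J$ be a component of $G_s$. The set $F$ has density exactly $e^{-s}$ in $J$ and exactly $e^{-r}$ in each component of $G_r$. Hence
\[
e^{-r}|J\cap G_r|=|J\cap F|=e^{-s}|J|,\qquad\text{that is,}\quad|J\setminus G_r|=(1-e^{r-s})|J|.
\]
On $J\setminus G_r$ we use $\M(v\ind_J)\ge v(J)/|J|$, and on each component $J'\subseteq J$ of $G_r$ we use $\M(v\ind_J)\ge\M(v\ind_{J'})$. This gives
\begin{equation}\label{e.growth}
Y(s)\ge Y(r)+(1-e^{r-s})\,v(G_s).
\end{equation}
So $Y$ is positive and increasing, and letting $r\to s^-$ we find that
\[
Y'(s)\ge v(G_s)\ge\max\big(v(F),\,Y(s)/K\big)\qquad\text{for a.e.\ }s\in(0,T).
\]
The increment of an increasing function is at least the integral of its derivative. Applying this to $Y$ on $(0,K]$ and to $\ln Y$ on $[K,T]$, we obtain $Y(K)\ge Kv(F)$ and $Y(T)\ge e^{T/K-1}Y(K)=Y(K)/\eps$. Therefore
\[
Kv(F)\le Y(K)\le\eps\,Y(T)\le\eps Kv(I),
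\]
which is \eqref{e.goal}.
\end{proof}

\section{Weighted Solyanik estimates in higher dimensions}\label{s.higher}
Let $\M_j$ be the operator $\M$ acting in the $j$-th variable of $\R^n$. A level set of $\Ms\ind_E$ is covered by enlarging $E$ once in each direction.

\begin{lemma}\label{l.product}
Let $E\subset\R^n$ be a bounded Borel set and $0<t<1$. Define $E_0\coloneqq E$ and $E_j\coloneqq\{\M_j\ind_{E_{j-1}}>1-t\}$ for $1\le j\le n$. Then the $E_j$ are bounded Borel sets and
\[
\{\Ms\ind_E>1-t^n\}\subseteq E_n.
\]
\end{lemma}

\begin{proof}
The sets are bounded since $t<1$, and Borel since $\M_j$ can be computed over intervals with rational endpoints. Fix a rectangle $R=I_1\times\dots\times I_n$, and let $\mathsf A_j$ act on functions on $R$ by averaging the $j$-th variable over $I_j$. By the definition of $E_j$ we have $\mathsf A_j\ind_{R\setminus E_{j-1}}\ge t\,\ind_{R\setminus E_j}$. Hence, at every point of $R$,
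\[
\frac{|R\setminus E|}{|R|}=\mathsf A_n\cdots\mathsf A_1\ind_{R\setminus E}\ge t^n\,\ind_{R\setminus E_n}.
\]
If $|R\cap E|>(1-t^n)|R|$, the left side is less than $t^n$, and so $R\subseteq E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,(i)]
In estimating $\Cs(\alpha)$ we may take $E$ to be Borel, by modifying it on a null set, and bounded, by monotone convergence. Let $t\coloneqq(1-\alpha)^{1/n}$ and let $E_j$ be as in Lemma~\ref{l.product}. Lemma~\ref{l.oned}, with $K=[w]_{A_\infty^*}$, applies on almost every line parallel to the $j$-th axis. By Fubini's theorem $w(E_j)\le\frac{1+\eps}{1-\eps}w(E_{j-1})$, and thus
\[
w(\{\Ms\ind_E>\alpha\})\le w(E_n)\le\Big(\frac{1+\eps}{1-\eps}\Big)^nw(E),
\]
as claimed.
\end{proof}

It remains to read off the theorem of Hagelstein and Parissis.

\begin{proof}[Proof of Theorem~\ref{t.HP}]
If $1-\alpha<e^{-2n[w]_{A_\infty^*}}$, then $\eps<1/e$ in Theorem~\ref{t.main}\,(i), so
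\[
\Cs(\alpha)-1\lesssim_n(1-\alpha)^{1/(n[w]_{A_\infty^*})}.
\]
This implies the first assertion with $c=2$.

For the converse, take any $L>\max(\gamma,\beta\ln B)$ and $\alpha=1-e^{-L}$. The hypothesis gives $\Cs(\alpha)\le2$, so Theorem~\ref{t.main}\,(ii) shows that $w\in A_\infty^*$ and $[w]_{A_\infty^*}\le1+4\ln3+4L$. Taking the infimum over $L$, we conclude that
\[
[w]_{A_\infty^*}\le6+4\max(\gamma,\beta\ln B)\le6\beta\big(1+\max(\gamma/\beta,\ln B)\big),
\]
which is the second assertion.
\end{proof}

\end{document}
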